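\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newenvironment{inset}{\begin{quote}\small}{\end{quote}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Triv}{{\rm Triv}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A short proof of Simpson's theorem on maps into geometric $n$-stacks}

In the paper \cite{Geometric} where he defined geometric $n$-stacks, Simpson
put the notion to work by proving the following result (Theorem 7.1 there).
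\begin{inset}
Let $f:X\to S$ be flat and projective. Let $T$ be a connected $n$-stack whose
$\pi_1$ is an affine algebraic group $G$ and whose higher $\pi_i$ are finite
dimensional vector spaces. Then $Hom(X/S,T)$ is geometric over the stack
$Bun_G(X/S)$ of $G$-bundles, and it is a locally geometric $n$-stack.
\end{inset}
This note gives a short proof, starting from the definitions.

The Postnikov tower of $T$ leads to the stacks
$\Hh^m(V)=\Gamma(X/S,K(V,m))$, for $V$ a vector bundle on $X$. The original
proof uses relative spectra to identify $\Hh^m(V)$ with the Dold-Puppe
realization of ${\bf R}f_{\ast}V$. It replaces ${\bf R}f_{\ast}V$ by Mumford's
complex of vector bundles and argues by induction on the length of that
complex. The pieces are assembled by means of the classifying stacks
$BAut(K(V,n))$ and of a general theory of fiber products, smooth composition
and smooth descent (\cite{Geometric} \S 2). We keep the Postnikov tower and
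replace the rest by two observations.

The first is that only the {\em zero section} $S\to\Hh^m(V)$ matters, and its
diagonal is the zero section of $\Hh^{m-1}(V)$. The recursive half of the
definition therefore takes care of itself. What remains is to find, for a
class $c\in H^m(X,V)$, a formally smooth surjection from a scheme to the stack
$\Triv(c)$ of trivializations of $c$.

The second is that {\em the connecting homomorphism supplies this surjection}.
Embed $V$ in a bundle $W$ without higher cohomology, and write $c=\delta c'$
with $c'\in H^{m-1}(X,W/V)$. For $m\geq 2$ the resulting morphism
$\Triv(c')\to\Triv(c)$ is formally smooth and surjective. Repeating the step
brings us down to $m=1$, where the trivializations form an affine scheme.

Some words on earlier work. The theorem and the Postnikov reduction are
Simpson's, and he developed both further in \cite{Aspects} \S 10. Today one
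would quote the perfectness of ${\bf R}f_{\ast}V$, the geometricity of the
stack attached to a perfect complex \cite{ToenVaquie}, and the permanence
properties in \cite{HAG}. With the proofs of these filled in, that is the
original argument again. One can also approach mapping stacks through
representability theorems (\cite{ToenDAG}, \cite{HLP}), which are much deeper.
None of these results is used below.

Our tools are old. Dimension shifting is the effaceability argument of
\cite{Tohoku}. In degree one, embedding a bundle in an acyclic bundle is the
usual way of constructing Brill-Noether loci (\cite{ACGH} Chapter IV), and
Hamann treats the analogue of $\Hh^1(V)$ on the Fargues-Fontaine curve in a
similar way (\cite{Hamann} Proposition 3.17). The relation between smoothness
and infinitesimal lifting for higher stacks is also well known; compare
\cite{Aspects} \S 7, \cite{HAG} \S 2.2.5 and \cite{Heleodoro} \S 2.5. What
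seems to be new is that, applied to the stacks $\Triv(c)$, these tools make the
general theory unnecessary.

The note is arranged as follows. In \S 1 we recall the definitions, and in
\S 2 we prove two formal lemmas. The dimension shifting is done in \S 3 and the
theorem is deduced in \S 4. Its last clause needs the classical fact that
$Bun_G(X/S)$ is an algebraic $1$-stack, which \cite{Geometric} takes as known.
For completeness we prove that too, in \S 5, without Hilbert schemes. A reader
willing to quote it may stop after \S 4.

\bigskip

As in \cite{Geometric}, the ground field $k$ is algebraically closed of
characteristic zero, schemes are of finite type over $k$, and the topology is
the etale topology. An $n$-stack is a sheaf of $n$-truncated spaces, and fiber
products are homotopy fiber products. A subscript $Y$ denotes base change to
$Y$. Throughout, $f:X\to S$ is a flat projective morphism of schemes. For a
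stack $F$ over $X$, the stack $\Gamma(X/S,F)$ over $S$ assigns to $Y\to S$ the
space of sections of $F$ over $X_Y$. This construction preserves fiber products
and commutes with base change in $S$. We have
$Hom(X/S,T)=\Gamma(X/S,X\times T)$ and $Bun_G(X/S)=Hom(X/S,BG)$.

We use two standard facts from the homotopy theory of sheaves
(\cite{HTT} \S\S 7.2.1--7.2.2; see also \cite{Secondary} \S 1).

\smallskip\noindent
(H1)\, An abelian sheaf $E$ over a stack $B$ has Eilenberg-MacLane stacks
$K(E,m)\to B$, with zero sections, and $B\times_{K(E,m)}B=K(E,m-1)$. The space
of sections of $K(E,m)$ has $\pi_j=H^{m-j}(B,E)$; for a vector bundle on a
scheme this is coherent cohomology. An exact sequence
$0\to E\to E'\to E''\to 0$ gives a morphism $\delta:K(E'',m-1)\to K(E,m)$
which induces the connecting homomorphism and whose fiber over zero is
$K(E',m-1)$.

\smallskip\noindent
(H2)\, Let $T$ be a pointed connected $n$-stack with $\pi_1=G$, and put
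$T_i=\tau_{\leq i}T$, so that $T_1=BG$. For $i\geq 2$ the action of $G$ on
$\pi_i$ defines an abelian sheaf $E_i$ over $BG$. The morphism
$T_i\to T_{i-1}$ is the base change of the zero section $BG\to K(E_i,i+1)$
along a morphism $T_{i-1}\to K(E_i,i+1)$ over $BG$.

\numero{Definitions}

We first recall the notions of \cite{Geometric} \S\S 1, 3. A geometric
$0$-stack is an algebraic space, and smoothness has its usual meaning there.
For $n\geq 1$, an $n$-stack $M$ is {\em geometric} when it satisfies:

\smallskip\noindent
GS1---$Z\times_MZ'$ is a geometric $(n-1)$-stack whenever $Z$ and $Z'$ are
schemes over $M$;

\noindent
GS2---some morphism $U\to M$ from a scheme is surjective on $\pi_0$ and has
$U\times_MZ\to Z$ smooth for every scheme $Z$ over $M$.

\smallskip\noindent
A morphism from such an $M$ to a scheme is {\em smooth} when its composite with
some $U\to M$ as in GS2 is smooth. A morphism of $n$-stacks $M\to N$ is
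{\em geometric} when $M_Y$ is a geometric $n$-stack for every scheme $Y\to N$,
and it is moreover {\em smooth} when all the $M_Y\to Y$ are smooth. Finally,
$M$ is {\em locally geometric} when there is a family of smooth geometric
morphisms $U_j\to M$ from schemes, jointly surjective on $\pi_0$.

We shall work with a more pliable notion. A morphism $M\to N$ is
{\em formally smooth} if
$$
M(Y)\longrightarrow M(Y_0)\times_{N(Y_0)}N(Y)
$$
is surjective on $\pi_0$ whenever $Y$ is an affine scheme and $Y_0\subset Y$ is
defined by an ideal of square zero. A {\em cover} is a formally smooth morphism
which is surjective on the sheaves $\pi_0$. A {\em chart} of $M$ is a cover
$U\to M$ with $U$ a scheme.

Maps of spaces which are surjective on $\pi_0$ are stable under base change and
composition, so the same holds for formally smooth morphisms and for covers.
A formally smooth morphism of schemes is smooth (\cite{EGA} 17.14.2).

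Say that $M\to N$ is {\em $0$-charted} if $M_Y$ is a scheme for every scheme
$Y\to N$. For $n\geq 1$, say that it is {\em $n$-charted} if $M_Y$ has a chart
for every scheme $Y\to N$ and the diagonal $M\to M\times_NM$ is
$(n-1)$-charted. It is enough to check the conditions on $M_Y$ for affine $Y$.
Indeed, over a finite affine open covering of a general $Y$ we can glue the
schemes, or take the disjoint union of the charts.

\numero{Basic properties}

\begin{lemma}
\label{stable}
The $n$-charted morphisms are stable under base change and composition, and
they are $(n+1)$-charted.
\end{lemma}
{\em Proof:}
For $n=0$ this is clear, since a fiber product of schemes is a scheme and a
scheme is its own chart. The first and last assertions then follow by induction
on $n$. Suppose $L\to M\to N$ are $n$-charted, with $n\geq 1$. The diagonal of
the composite factors as
$$
L\to L\times_ML\to L\times_NL ,
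$$
and the second arrow is a base change of the diagonal of $M\to N$. So this
diagonal is $(n-1)$-charted by induction. Given a scheme $Y\to N$, choose a
chart $U\to M_Y$ and then a chart $U'\to L\times_MU$. The composite
$U'\to L\times_MU\to L_Y$ is a chart.
\eop

\begin{lemma}
\label{criterion}
Suppose $M\to Y$ is $n$-charted and $Y$ is a scheme. Then $M$ is a geometric
$n$-stack, and every formally smooth morphism from $M$ to a scheme is smooth.
\end{lemma}
{\em Proof:}
We use induction on $n$. For $n=0$, $M$ is a scheme. Let $n\geq 1$. For schemes
$Z,Z'$ over $M$, the morphism $Z\times_MZ'\to Z\times_YZ'$ is a base change of
the diagonal, so the induction hypothesis applies to $Z\times_MZ'$. Hence $M$
is an $n$-stack satisfying GS1. Let $U\to M$ be a chart. The projections
$U\times_MZ\to Z$ are formally smooth, hence smooth by induction, and this is
GS2. Finally, if $M\to Y'$ is a formally smooth morphism to a scheme, then
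$U\to Y'$ is a formally smooth morphism of schemes. It is therefore smooth,
which means that $M\to Y'$ is smooth.
\eop

\numero{Dimension shifting}

When $S$ is affine, call a vector bundle $W$ on $X$ {\em acyclic} if
$H^i(X,W)=0$ for all $i>0$.

\begin{lemma}
\label{acyclic}
Suppose $S=Spec(A)$. Every vector bundle $V$ on $X$ fits into an exact sequence
of vector bundles
$$
0\to V\to W\to Q\to 0
$$
with $W$ acyclic. For any acyclic $W$, the $A$-module $P=H^0(X,W)$ is finitely
generated and projective, and for $Y=Spec(A')\to S$ the bundle $W_Y$ is acyclic
with $H^0(X_Y,W_Y)=P\otimes_AA'$.
\end{lemma}
{\em Proof:}
By Serre's theorems, for large $d$ the bundle $\Oo(d)$ is acyclic and there is
a surjection $\Oo(-d)^r\to V^{\ast}$. Its dual is the required $V\to W$.

If $W$ is acyclic, the \v{C}ech complex of a finite affine covering gives an
exact sequence $0\to P\to C^0\to\cdots\to C^p\to 0$. The $C^i$ are flat over
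$A$, because $f$ is flat. Working from the right, all the kernels are flat.
So $P$ is flat and the sequence stays exact after tensoring with $A'$. Also $P$
is finitely generated, since $f$ is projective.
\eop

For any base $S$ and any vector bundle $V$ on $X$, put
$\Hh^m(V)=\Gamma(X/S,K(V,m))$.

\begin{proposition}
\label{zero}
The zero section $S\to\Hh^m(V)$ is a closed immersion for $m=0$, and it is
$(m-1)$-charted for $m\geq 1$.
\end{proposition}
{\em Proof:}
We use induction on $m$, for all $X/S$ and $V$ at once. For $m\geq 1$ the
diagonal of the zero section is the zero section of
$S\times_{\Hh^m(V)}S=\Hh^{m-1}(V)$. So we only need to examine the fiber of the
zero section over an affine scheme $Y\to\Hh^m(V)$. Replacing $S$ by $Y$, we may
assume that $S$ is affine and that we are given a section $c:S\to\Hh^m(V)$.
The fiber is then
$$
\Triv(c):=S\times_{c,\,\Hh^m(V),\,0}S .
$$
We must show that it is a closed subscheme of $S$ if $m=0$, that it is a scheme
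if $m=1$, and that it has a chart if $m\geq 2$. Take $W$, $Q$ and $P$ as in
Lemma \ref{acyclic}. By that lemma, $\Hh^0(W)$ is the total space of the vector
bundle $P$ on $S$.

Let $m=0$. Since $V$ is a subbundle of $W$, the section $c$ vanishes on $X_Y$
exactly when its image in $W$ does. Thus $\Triv(c)$ is the zero scheme of a
section of $P$, which is closed in $S$.

Let $m\geq 1$. As $H^m(X,W)=0$, we can write $c\simeq\delta c'$ for a section
$c'$ of $\Hh^{m-1}(Q)$. By (H1), the fiber of
$\delta:\Hh^{m-1}(Q)\to\Hh^m(V)$ over zero is $\Hh^{m-1}(W)$. Therefore
\begin{equation}
\label{shift}
\Triv(c)=S\times_{c',\,\Hh^{m-1}(Q)}\Hh^{m-1}(W).
\end{equation}

If $m=1$, this is the inverse image of the zero section under the morphism
$\Hh^0(W)\to\Hh^0(Q)$, $w\mapsto\overline{w}-c'$. By the case $m=0$ it is a
closed subscheme of the affine scheme $\Hh^0(W)$.

If $m\geq 2$, we claim that the zero section $S\to\Hh^{m-1}(W)$ is a cover.
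Over an affine $S$-scheme $Y=Spec(A')$, the space of sections of $\Hh^{m-1}(W)$
is connected, because $H^{m-1}(X_Y,W_Y)=0$. This gives surjectivity. The
fundamental group of this space is $H^{m-2}(X_Y,W_Y)$, which is $P\otimes_AA'$
for $m=2$ and zero for $m>2$. So restriction to a closed subscheme
$Y_0\subset Y$ is a map of connected spaces which is onto on $\pi_1$. Its
homotopy fiber is therefore connected, and this is formal smoothness. The claim
is proved.

By (\ref{shift}), the base change of this cover along
$\Triv(c)\to\Hh^{m-1}(W)$ is a cover
$$
\Triv(c')\longrightarrow\Triv(c).
$$
By induction $\Triv(c')$ has a chart, so $\Triv(c)$ has one.
\eop

{\em Remark:} The chart is explicit. The successive embeddings splice into a
resolution $0\to V\to W^0\to W^1\to\cdots$, and the successive lifts of $c$ end
with a section $w$ of $W^m$. The chart is the affine scheme of sections $x$ of
$W^{m-1}$ with $dx=w$.

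\numero{Maps into geometric $n$-stacks}

\begin{theorem}
\label{maps}
Let $X\to S$ be flat and projective. Let $T$ be a connected $n$-stack such that
$\pi_1(T)$ is represented by an affine group scheme $G$ of finite type and
$\pi_i(T)$ by a finite dimensional vector space for each $i\geq 2$. Then
$$
Hom(X/S,T)\longrightarrow Bun_G(X/S)
$$
is a geometric morphism, and $Hom(X/S,T)$ is a locally geometric $n$-stack.
\end{theorem}
{\em Proof:}
For $n=0$ we have $T=\ast$, so assume $n\geq 1$. Write $M\to\Bb$ for the
morphism in question. We show that $M_Y\to Y$ is $n$-charted for every scheme
$Y\to\Bb$. By Lemma \ref{criterion} this gives the first assertion.

Replacing $S$ by $Y$, we are given a $G$-bundle $X\to BG$. Since $k$ is
algebraically closed, $T$ has a basepoint and (H2) applies. Put
$$
M_i=\Gamma(X/S,\,X\times_{BG}T_i),
$$
so that $M_1=S$ and $M_n$ is the fiber we want. The action of $G$ on $\pi_i(T)$
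is linear, because additive polynomial maps over a ${\bf Q}$-algebra are
linear. Thus $E_i$ pulls back to a vector bundle $V_i$ on $X$. As
$\Gamma(X/S,-)$ preserves fiber products, (H2) gives
$$
M_i=M_{i-1}\times_{\Hh^{i+1}(V_i)}S\qquad(2\leq i\leq n).
$$
By Proposition \ref{zero} and Lemma \ref{stable}, each $M_i\to M_{i-1}$ is
$i$-charted, and the composite $M_n\to S$ is $n$-charted.

For the second assertion we use the classical properties of $\Bb$ stated in
Proposition \ref{bun} below. Take formally smooth morphisms $Y_j\to\Bb$ from
schemes, jointly surjective on $\pi_0$, and take charts $U_j\to M_{Y_j}$. The
morphisms $U_j\to M$ are formally smooth and jointly surjective on $\pi_0$.
If $Z\to M$ is a morphism from a scheme, then $Y=U_j\times_{\Bb}Z$ is a scheme.
Its two projections define two sections of $M_Y\to Y$, and
$U_j\times_MZ\to Y$ is the corresponding base change of the diagonal of
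$M_Y\to Y$. By Lemmas \ref{stable} and \ref{criterion}, $U_j\times_MZ$ is
geometric and its formally smooth projection to $Z$ is smooth. So each
$U_j\to M$ is geometric and smooth.
\eop

\subnumero{Formal categories}

Theorem 7.2 of \cite{Geometric} is a variant in which $X$ is replaced by a
smooth formal category $X_{\Lambda}$. It rests on the comparison, quoted there,
between the cohomology of a vector bundle $V$ on $X_{\Lambda}$ and the
hypercohomology of its de Rham complex
$C^{\cdot}=\Omega^{\cdot}_{\Lambda}\otimes V$. Granting the same comparison,
our argument extends to this case. The zero section of
$\Gamma(X_{\Lambda}/S,K(V,m))$ factors through the hypercohomology stacks
$$
S=\Hh^m(C^{\geq m+1})\to\Hh^m(C^{\geq m})\to\cdots\to\Hh^m(C^{\geq 0}).
$$
The arrow into $\Hh^m(C^{\geq p})$ is a base change of the zero section of
$\Hh^{m-p}(C^p)$, and $C^p$ is a vector bundle on $X$. So for $m\geq 1$ the
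composite is $(m-1)$-charted. The first part of the proof above then shows that
$Hom(X_{\Lambda}/S,T)\to Hom(X_{\Lambda}/S,BG)$ is geometric.

\numero{The stack of $G$-bundles}

The result of this section is classical; see \cite{Wang} Theorem 1.0.1 or
\cite{HallRydh} Theorem 1.2. We claim no originality for the proof, which uses
presentations by matrices and the usual reduction from $G$ to $GL_r$.

\begin{lemma}
\label{sections}
If $Z$ is a locally closed subscheme of the total space of a vector bundle $V$
on $X$, then $\Gamma(X/S,Z)$ is a scheme.
\end{lemma}
{\em Proof:}
By Proposition \ref{zero}, $\Hh^0(V)=S\times_{\Hh^1(V)}S$ is a scheme. Take it
as the new base $S$, and let $Z'\subset X$ be the inverse image of $Z$ under
the universal section. We have to represent the condition that $X_Y\to X$
factor through $Z'$, and we may assume $S$ affine. Write $Z'$ as the zero
scheme of a section $c$ of some $\Oo(d)^r$, minus a closed set $D$. The
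condition is represented by $\Triv(c)\setminus f(D)$, a locally closed
subscheme of $S$.
\eop

\begin{proposition}
\label{bun}
Let $G$ be an affine algebraic group and $\Bb=Bun_G(X/S)$.

\noindent
{\rm (a)} If $Y$ and $Z$ are schemes over $\Bb$, then $Y\times_{\Bb}Z$ is a
scheme.

\noindent
{\rm (b)} There is a family of formally smooth morphisms from schemes to $\Bb$
which is jointly surjective on $\pi_0$.
\end{proposition}
{\em Proof:}
Embed $G$ as a closed subgroup of $GL_r$. The isomorphisms between two
$G$-bundles form a locally closed subscheme of the bundle of homomorphisms
between the associated vector bundles. So (a) is Lemma \ref{sections} over the
base $Y\times_SZ$.

For (b) we may assume $S$ affine. We use cohomology and base change
(\cite{Hartshorne} III.12.8, III.12.11) in the following form. For a vector
bundle on a flat projective family, the points of the base over which its
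higher cohomology vanishes form an open set; and the bundle becomes acyclic
over an affine $Y$ exactly when $Y$ maps into this set.

Suppose first that $G=GL_r$. Fix integers $a,b,p,q$ and consider the maps
$$
\phi:\Oo(-b)^q\to\Oo(-a)^p
$$
whose cokernel $E$ is locally free of rank $r$. This is a locally closed
condition given by minors, so by Lemma \ref{sections} these maps are
parametrized by a scheme. The image $F$ of $\phi$ is a vector bundle. Let $R$
be the open subscheme over which $E(a)$ and $F(b)$ have no higher cohomology,
and map $R$ to $\Bb$ by $\phi\mapsto E$. By Serre's theorems, applied first to
$E$ and then to $F$, any bundle of rank $r$ on $X_Y$ with $Y$ affine comes from
one of these schemes $R$.

To see that $R\to\Bb$ is formally smooth, take a bundle $E$ on $X_Y$ and a
presentation $\phi_0\in R(Y_0)$ of its restriction $E_0$, with image $F_0$.
Since $Y$ and $Y_0$ have the same points, $E(a)$ is acyclic. By Lemma
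\ref{acyclic} the surjection $\Oo(-a)^p\to E_0$ lifts to a map
$\Oo(-a)^p\to E$, which is surjective by Nakayama's lemma. Its kernel $F$ is a
vector bundle restricting to $F_0$. In the same way $\Oo(-b)^q\to F_0$ lifts to
a surjection onto $F$. This gives the required $\phi\in R(Y)$.

Now let $G$ be arbitrary. By Chevalley's theorem (\cite{Borel} 5.1), $G$ is the
stabilizer of a line in a representation of $GL_r$. Letting $GL_1$ act by
scalars, we identify $G$ with the stabilizer in $G'=GL_r\times GL_1$ of a
nonzero vector on this line. The orbit $G'/G$ is locally closed in the
representation. Hence a $G$-bundle is the same as a $G'$-bundle $P'$ with a
section of $P'\times^{G'}(G'/G)$, which is a locally closed subscheme of a
vector bundle. By Lemma \ref{sections}, the morphism
$$
\Bb\longrightarrow Bun_{GL_r}(X/S)\times_SBun_{GL_1}(X/S)
$$
is $0$-charted. Pulling back the products of the schemes $R$ found for the two
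factors gives (b).
\eop

\end{document}
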